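\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\kb}{\overline{k}}
\newcommand{\alphab}{\overline{\alpha}}
\newcommand{\betab}{\overline{\beta}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
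\newcommand{\cf}{cf.\ }
\newcommand{\resp}{resp.\ }

\begin{document}

\title{Points over quadratic fields on Shimura curves\\ of $\Gamma_0(p)$-type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, we give a short proof of the theorem of Arai and Momose on points over a quadratic field on Shimura curves of $\Gamma_0(p)$-type. The bound for $p$ is computable and independent of the quaternion algebra. We compare the isogeny character at $p$ with the canonical isogeny characters at the primes dividing the discriminant. This comparison replaces Goldfeld's analytic theorem. Working over the field of moduli removes the transfer map and the case distinctions.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro}

For a large prime number $p$, the only rational points on the modular curve $X_0(p)$ are the cusps (Mazur, \cite[Theorem 7.1]{Ma}). The same holds over each quadratic field other than the imaginary ones of class number one (Momose, \cite[Theorem B]{Mo}). Our subject is the corresponding result for Shimura curves.

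Throughout, $B$ denotes an indefinite quaternion division algebra over $\Q$, with discriminant $d$ and a fixed maximal order $\cO$. Note that $d$ has at least two prime divisors.

\begin{defn}
By a QM-abelian surface over a field $F$ we mean an abelian surface $A$ over $F$ together with a unital ring embedding $i:\cO\hookrightarrow\End_F(A)$.
\end{defn}

The coarse moduli scheme of QM-abelian surfaces is the Shimura curve $M^B$ over $\Q$. For a prime number $p\nmid d$, consider triples $(A,i,V)$ in which $V\subseteq A[p]$ is an $\cO$-submodule of order $p^2$. Their coarse moduli scheme over $\Q$ is denoted by $M_0^B(p)$. Arai and Momose proved the following.

\begin{thm}[{\cite[Theorem 1.3]{AM}}]
\label{AMthm}
Suppose that the quadratic field $k$ is real or has class number $>1$. Then, for all prime numbers $p\nmid d$ outside a finite set $\cN(k)$ depending only on $k$, we have:

(1) $M_0^B(p)(k)$ is empty if $k$ splits $B$.

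(2) Every point of $M_0^B(p)(k)$ is elliptic of order $2$ or $3$ if $k$ does not split $B$.
\end{thm}

Their proof has three parts. First, a point is represented by a triple over $k$ or over a suitable quadratic extension, and in the latter case its character is brought down to $k$ by the transfer map. Next, a power of the character is determined on all ideals prime to $p$. Finally, the last possibility is excluded by a theorem of Goldfeld (\cite[Appendix, Theorem A]{Ma}), which rests on the theory of exceptional zeros of $L$-functions.

Arai later extended the method to fields of higher degree (\cite{A2}, \cite{Aeff}, \cite{A3}). There the first two parts are retained, and Goldfeld's theorem is replaced by an auxiliary prime $q$ such that $\Q(\sqrt{-q})$ does not split $B$. The resulting bound for $p$ depends on $B$. For quadratic $k$ one can remove this dependence, because only finitely many $B$ satisfy $M^B(k)\ne\emptyset$ (\cite{Ans}, extending \cite[Theorem 6.6]{J}). But the proof of that finiteness uses Goldfeld's theorem again.

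We prove the following statement without any of these three parts.

\begin{thm}
\label{mainthm}
Suppose that the quadratic field $k$ is real or has class number $>1$. Then there is an effectively computable constant $C_k$, depending only on $k$, such that $M_0^B(p)(k)=\emptyset$ for every $B$ and every prime number $p>C_k$ with $p\nmid d$.
\end{thm}

Theorem \ref{AMthm} follows with $\cN(k)=\{p\mid p\leq C_k\}$.

The idea is as follows. A point of $M_0^B(p)(k)$ gives a mod $r$ character for \emph{every} prime $r$ dividing $pd$, and one argument classifies all of them. If $p$ is large, the character at $p$ shows that $-1$ is not a square in $\F_p$. If a prime divisor $l$ of $d$ is large, the character at $l$ gives an element of inertia whose square acts on $V$ as $-1$, so that $-1$ is a square in $\F_p$. Hence, when $p$ is large, the prime divisors of $d$ are bounded in terms of $k$. The auxiliary prime $q$ can then be taken from a finite list depending only on $k$.

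This comparison is, to our knowledge, new. The other ingredients have the following origins. The study of isogeny characters by inertia and class field theory is due to Serre \cite{Se}, Mazur \cite{Ma} and Momose \cite{Mo}, and is carried out for $r=p$ in \cite{AM}. The characters for $r\mid d$ were introduced by Jordan \cite[\S 4]{J}. The use of a non-principal split prime in Proposition \ref{six} follows \cite[\S 4]{Ans}, which is modelled on \cite{J}. The final contradiction is of the kind used in \cite{J} and \cite{A2}. Attaching representations directly to a point over its field of moduli is an idea we take from Rotger and de Vera-Piquero \cite{RV} (see also \cite[\S 6]{Mat}).

\begin{rmk}
Besides the basic theory of abelian varieties and their reduction, we use Raynaud's theorem on finite flat group schemes, class field theory, Dirichlet's theorem on arithmetic progressions, and Shimura's theorem on real points. No result of \cite{AM} or its sequels is used.

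Our contribution is the proof rather than the slightly stronger statement. The elliptic points can also be excluded by complex multiplication (\cf \cite[Theorem 5.12]{GR}). The one ineffective prime in \cite{AM} comes from a possible Siegel zero, and the non-existence of such zeros has been announced in \cite{O}.
\end{rmk}

Shimura's theorem (\cite[Theorem 0]{Sh}) states that $M^B(\R)=\emptyset$. As $M_0^B(p)$ maps to $M^B$ over $\Q$, this settles the real case. From now on, \emph{$k$ is imaginary quadratic of class number $h>1$}.

In Section \ref{end}, we prove a lemma on endomorphisms. In Section \ref{action}, we attach characters to a point of $M_0^B(p)(k)$, and in Section \ref{char} we classify them. In Section \ref{conseq}, we deduce Theorem \ref{mainthm}.

\vspace{5mm}
\noindent
{\bf Notation}

\vspace{1mm}

We write $\G_F$ for the absolute Galois group of a field $F$, and $T_lA$ for the $l$-adic Tate module of an abelian variety $A$. Put $B_l:=B\otimes_{\Q}\Q_l$; this is a division algebra when $l\mid d$. The ring of integers and the discriminant of $k$ are $\cO_k$ and $D_k$. We regard $\kb$ as a subfield of $\C$, and a bar on a number denotes complex conjugation. The residue field of each place of $\kb$ above a prime number $q$ is identified with $\Fb_q$.

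\section{Endomorphisms of QM-abelian surfaces}
\label{end}

The following lemma is well known. We include a direct proof.

\begin{lem}
\label{quadratic}
Let $(\At,i)$ be a QM-abelian surface over $\Fb_q$. Let $\pi$ be an endomorphism of $\At$ which commutes with $\cO$ and has degree $m^2$, where $m\geq 1$.

(1) There is an integer $a$ with $a^2\leq 4m$ such that $\pi^2-a\pi+m=0$ and the characteristic polynomial of $\pi$ is $(X^2-aX+m)^2$.

(2) If $m=1$, then $\pi^2=-1$ or $\pi^3=\pm 1$. In particular $\pi^{12}=1$.
\end{lem}

\begin{proof}
(1)
Take a prime $l\mid d$ with $l\ne q$. Then $T_l\At\otimes\Q_l\cong B_l$ as left $B_l$-modules, and $\pi$ acts as right multiplication by some $c\in B_l$. Let $f$ be the reduced characteristic polynomial of $c$. Then $f(\pi)=0$, and the characteristic polynomial of $\pi$ is $f^2$. Since $f^2\in\Z[X]$ and $f$ is monic, we have $f\in\Z[X]$. Moreover $f(0)^2=m^2$.

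It remains to show that $f$ does not have two distinct real roots $\beta_1,\beta_2$, for then its discriminant is $\leq 0$ and $f(0)=m$. Suppose that it does. As $B$ is indefinite, some $b\in\cO$ has reduced characteristic polynomial $X^2-n$ with $4n>(\beta_1-\beta_2)^2$. The endomorphism $i(b)+\pi$ acts on $B_l$ by $y\mapsto by+yc$. So its characteristic polynomial $P$ has the four distinct real roots $\beta_j\pm\sqrt{n}$, and $P(z)<0$ for some $z\in\Q$. This contradicts $P(z)=\deg(z-i(b)-\pi)\geq 0$ (\cite[\S 19]{Mu}).

(2)
If $a=0$, then $\pi^2=-1$. If $a=\pm 1$, then $\pi^3=\mp 1$. If $a=\pm 2$, then $(c\mp 1)^2=0$ in the division algebra $B_l$, and so $\pi=\pm 1$.
\end{proof}

\section{Characters associated to algebraic points}
\label{action}

Take a point $x\in M_0^B(p)(k)$, represented by a triple $(A,i,V)$ over $\kb$. Let $\Gamma$ be the set of pairs $g=(\sigma,\phi)$, where $\sigma\in\G_k$ and $\phi:{}^{\sigma}(A,i,V)\to(A,i,V)$ is an isomorphism. It is a group, and it acts on $A(\kb)$, by
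$$(\sigma,\phi)(\sigma',\phi'):=(\sigma\sigma',\phi\circ{}^{\sigma}\phi'),
\qquad (\sigma,\phi)Q:=\phi({}^{\sigma}Q).$$
The action is $\cO$-linear and preserves $V$. Because $x$ is $k$-rational, the sequence
$$1\longrightarrow U\longrightarrow\Gamma\longrightarrow\G_k\longrightarrow 1$$
is exact, where $U$ is the automorphism group of $(A,i,V)$. Note that $-1\in U$.

The surface $A$ has potentially good reduction everywhere. Indeed, the character group of the toric part of a semi-stable reduction is an $\cO$-module of $\Z$-rank at most $2$, hence zero. Fix a model of $(A,i,V)$ over a finite extension $k'$ of $k$ such that $A$ has good reduction everywhere. This model lifts $\G_{k'}$ to a subgroup of $\Gamma$, which acts on $A(\kb)$ in the usual way.

Let $w$ be a place of $\kb$ above a prime number $q$, and let $\At$ be the reduction of $A$ at $w$. We identify $T_lA=T_l\At$ for $l\ne q$. Let $I_w\subseteq\Gamma$ be the inverse image of the inertia group at $w$; it contains $U$. By a Frobenius element at $w$ we mean any $g\in\Gamma$ whose image in $\G_k$ is an arithmetic Frobenius at $w$.

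\begin{lem}
\label{reduction}
Let $g\in I_w$ and $m=1$, or let $q$ split in $k$, $g$ be a Frobenius element at $w$ and $m=q$. Then there is an endomorphism $\pi_g$ of $\At$, of degree $m^2$ and commuting with $\cO$, which acts as $g$ on $T_lA$ for every $l\ne q$.
\end{lem}

\begin{proof}
We argue as in \cite[\S 2]{ST}. Write $g=(\sigma,\phi)$. Since $\sigma$ fixes $w$ and induces $z\mapsto z^m$ on $\Fb_q$, the reduction of ${}^{\sigma}A$ is the twist $\At^{(m)}$. For $Q\in A(\kb)$ with reduction $\widetilde{Q}$, the reduction of ${}^{\sigma}Q$ is $F(\widetilde{Q})$. Here $F:\At\to\At^{(m)}$ is the identity if $m=1$, and the relative Frobenius if $m=q$. The isomorphism $\phi$ reduces to an isomorphism $\widetilde{\phi}:\At^{(m)}\to\At$, and $\pi_g:=\widetilde{\phi}\circ F$ has the required properties.
\end{proof}

For each prime divisor $r$ of $pd$, we define a $\Gamma$-stable $\cO$-submodule $W_r\subseteq A[r]$ of $\F_r$-dimension $2$.

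Put $W_p:=V$. Since $\cO/p\cO\cong\M_2(\F_p)$, we have $\End_{\cO}(W_p)=\F_p$.

If $r\mid d$, then $\cO\otimes\Z_r$ is a non-commutative discrete valuation ring with residue field $\F_{r^2}$, and $T_rA$ is free of rank one over it. So $A[r]$ has a unique simple $\cO$-submodule $W_r$, and $\End_{\cO}(W_r)\cong\F_{r^2}$.

In both cases $\Gamma$ acts on $W_r$ through a character
$$\lambda_r:\Gamma\longrightarrow\F_{r^2}^{\times}\subseteq\Fb_r^{\times},
\qquad\text{and}\qquad \lambda_p(\Gamma)\subseteq\F_p^{\times}.$$
By Lemmas \ref{quadratic} (2) and \ref{reduction}, $\lambda_r^{12}$ is trivial on $I_w$ for every $w\nmid r$, and in particular on $U$. So $\lambda_r^{12}$ is a character of $\G_k$, unramified outside $r$. It is continuous, as it is so on $\G_{k'}$. By class field theory we also view it as a character of the ideals of $k$ prime to $r$.

\section{Classification of characters}
\label{char}

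In Lemmas \ref{local} and \ref{global}, $r\geq 13$ is a prime divisor of $pd$ which is unramified in $k$, and $w$ is a place of $\kb$ above $r$. Let $K\subseteq\kb$ be the inertia field of $w$ over $k$. It is strictly henselian with uniformizer $r$.

For a finite extension $L$ of $K$ with uniformizer $\varpi$, let
$$\omega_L:\G_L\longrightarrow\F_{r^2}^{\times},\qquad
\sigma\longmapsto\sigma(\varpi^{1/(r^2-1)})/\varpi^{1/(r^2-1)}\bmod w$$
be the fundamental character of level $2$. It is surjective and independent of the choices, and $\omega_K^{1+r}$ is the mod $r$ cyclotomic character $\theta_r$ on $\G_K$ (\cite[\S 1]{Se}). We need the following case of Raynaud's theorem.

\begin{thm}[{\cite[Corollaire 3.4.4]{Ray}}]
\label{raynaud}
Let $e=[L:K]$, and let $H$ be a finite flat commutative group scheme killed by $r$ over the valuation ring of $L$. Let $W\subseteq H(\kb)$ be a $\G_L$-submodule of $\F_r$-dimension $2$. Then each character of $\G_L$ occurring in $W\otimes\Fb_r$ is $\omega_L^{u+rv}$ for some integers $0\leq u,v\leq e$.
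\end{thm}

\begin{lem}
\label{local}
There are integers $0\leq s,t\leq 12$ such that $\lambda_r^{12}=\omega_K^{s+rt}$ on $\G_K$, and such that, if $s=6$, then $\pi_g^2=-1$ for some $g\in I_w$.
\end{lem}

\begin{proof}
Let $J:=\{g\in I_w\mid\pi_g=1\}$. This is the kernel of the action of $I_w$ on $T_lA$, for any $l\ne r$. Hence $J\cap U=1$ and $J\supseteq I_w\cap\G_{k'}$. So $J$ maps isomorphically onto $\G_L$ for a finite Galois extension $L/K$, and $\Gal(L/K)=I_w/JU$.

By Lemma \ref{quadratic} (2) and $-1\in U$, every element of $I_w/JU$ has order at most $3$. Therefore $L/K$ is tame, hence cyclic of degree $e\leq 3$, and $L=K(r^{1/e})$. If $e=2$, then any $g\in I_w\setminus JU$ has $\pi_g^3\ne\pm 1$, and so $\pi_g^2=-1$.

The pairs $(\sigma,\phi)\in J$ form a Galois descent datum on $A$ relative to $\kb/L$. It is continuous, since on an open subgroup it comes from the model over $k'$. Thus $A$ has a model over $L$ for which $\G_L$ acts on $A(\kb)$ as $J$ does (\cite{We}). This model has good reduction by the N\'eron--Ogg--Shafarevich criterion (\cite[Theorem 1]{ST}). Applying Theorem \ref{raynaud} to $W_r\subseteq A[r]$, we get
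$$\lambda_r|_J=\omega_L^{u+rv},\qquad 0\leq u,v\leq e.$$

Choose $y\in\kb$ with $y^{e(r^2-1)}=r$, and put $\tau(g):=\sigma(y)/y\bmod w$ for $g=(\sigma,\phi)\in I_w$. Then $\tau$ is a character with $\tau|_J=\omega_L$ and $\tau(g)^e=\omega_K(\sigma)$. Since $g^{12}\in J$, we have
$$\lambda_r(g)^{12}=\tau(g^{12})^{u+rv}=\omega_K(\sigma)^{(12/e)(u+rv)}.$$
Put $s:=12u/e$ and $t:=12v/e$. Then $s=6$ forces $e=2$, as required.
\end{proof}

\begin{lem}
\label{global}
There are integers $0\leq s_r,t_r\leq 12$ with the following two properties.

(i) $\lambda_r^{12}(\alpha\cO_k)\equiv\alpha^{s_r}\alphab^{\,t_r}\bmod w$ for every $\alpha\in\cO_k$ prime to $r$.

(ii) If $s_r=t_r=6$, then $-1$ is a square in $\F_p$ if and only if $r\ne p$.
\end{lem}

\begin{proof}
(i)
Take $s,t$ as in Lemma \ref{local}. Let $\mfr$ be a prime of $k$ above $r$. If $r$ is inert (\resp split), the local reciprocity map takes $\omega_K$ (\resp $\theta_r$) to the character $z\mapsto z^{-1}\bmod\mfr$ of the units at $\mfr$ (\cite[\S 1.5, Proposition 3]{Se}). By global reciprocity, $\lambda_r^{12}(\alpha\cO_k)$ is the product over $\mfr\mid r$ of the values at $\alpha^{-1}$ of the local components of $\lambda_r^{12}$.

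If $r$ is inert, we get $\lambda_r^{12}(\alpha\cO_k)\equiv\alpha^{s+rt}\equiv\alpha^s\alphab^{\,t}\bmod w$. Put $(s_r,t_r):=(s,t)$.

If $r$ splits, conjugation by a Frobenius at $w$ fixes $\lambda_r^{12}$ and takes $\omega_K$ to $\omega_K^r$. So $\omega_K^{(r-1)(s-t)}=1$, that is, $r+1$ divides $s-t$. As $r\geq 13$, we have $s=t$, and $\lambda_r^{12}=\theta_r^s$ on $\G_K$. In the same way, $\lambda_r^{12}=\theta_r^{s'}$ on the inertia group at the other prime above $r$, with $0\leq s'\leq 12$. Then (i) holds with $(s_r,t_r):=(s,s')$.

(ii)
Suppose $r\ne p$. Since $s=6$, Lemma \ref{local} gives an element $g$ whose square acts on $T_pA$ as $-1$. Then $\lambda_p(g)\in\F_p$ is a square root of $-1$.

Suppose $r=p$. As $p$ is unramified in $k$, the norm $(\cO_k/p\cO_k)^{\times}\to\F_p^{\times}$ is surjective. By (i), every sixth power in $\F_p^{\times}$ is a value of $\lambda_p^{12}$, hence a twelfth power in $\F_p^{\times}$. So $\gcd(6,p-1)=\gcd(12,p-1)$, and $p\equiv 3\bmod 4$.
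\end{proof}

For each $r$ as above, we fix such $w$, $s_r$ and $t_r$. For a prime number $q$, put
$$C(q):=\max\{|D_k|,\ 16q^{48h}\}.$$
A prime number $r>C(q)$ is at least $13$, different from $q$, and unramified in $k$.

\begin{lem}
\label{equality}
Let $q$ be a prime number which splits in $k$, let $\mfq$ be a prime of $k$ above it, and write $\mfq^h=\alpha\cO_k$. Let $g$ be a Frobenius element at a place above $\mfq$, and let $a$ be the integer attached to $\pi_g$ in Lemma \ref{quadratic} (1). If $r>C(q)$ is a prime divisor of $pd$, then
$$\beta^{12h}=\alpha^{s_r}\alphab^{\,t_r}$$
for a root $\beta\in\C$ of $X^2-aX+q$.
\end{lem}

\begin{proof}
The operator $g^2-ag+q$ kills $T_rA$, and hence $W_r$. So $\lambda_r(g)\equiv\beta\bmod w$ for one of the roots $\beta$. By Lemma \ref{global} (i),
$$\beta^{12h}\equiv\lambda_r^{12}(\mfq^h)\equiv\alpha^{s_r}\alphab^{\,t_r}\bmod w.$$
The difference $\beta^{12h}-\alpha^{s_r}\alphab^{\,t_r}$ is an algebraic integer of degree at most $4$. All conjugates of $\beta$ (\resp $\alpha$) have absolute value $q^{1/2}$ (\resp $q^{h/2}$). So the norm of the difference has absolute value at most $(2q^{12h})^4<r$. Being divisible by $r$, it is zero.
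\end{proof}

Since $h>1$, there is a non-principal ideal of $\cO_k$ prime to $D_k$. Fix a non-principal prime factor $\mfq_0$ of it. The prime number $q_0$ below $\mfq_0$ is neither inert nor ramified, so it splits in $k$.

\begin{prop}
\label{six}
If $r>C(q_0)$ is a prime divisor of $pd$, then $s_r=t_r=6$.
\end{prop}

\begin{proof}
Apply Lemma \ref{equality} to $\mfq_0$. Taking absolute values, we find $s_r+t_r=12$. Suppose $s_r\ne t_r$. Then $\beta^{12h}=\alpha^{s_r}\alphab^{\,t_r}$ has different valuations at the two primes above $q_0$, so it lies in $k\setminus\Q$. Hence $\Q(\beta)=k$, and $\beta$ is an element of $\cO_k$ of norm $q_0$. Then $\beta$ or $\betab$ generates $\mfq_0$, a contradiction.
\end{proof}

\section{Consequence to algebraic points}
\label{conseq}

\begin{cor}
\label{dsmall}
If $M_0^B(p)(k)\ne\emptyset$ and $p>C(q_0)$, then every prime divisor $l$ of $d$ satisfies $l\leq C(q_0)$.
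\end{cor}

\begin{proof}
Otherwise Proposition \ref{six} applies to both $r=p$ and $r=l$. By Lemma \ref{global} (ii), $-1$ is then both a non-square and a square in $\F_p$.
\end{proof}

\noindent
(Proof of Theorem \ref{mainthm})

Fix a prime divisor $l_0$ of $D_k$. For a prime number $l\ne l_0$, the field $k$ is not contained in the $l^3$-th cyclotomic field, where $l_0$ is unramified. So by Dirichlet's theorem there is a prime number $q_l\equiv -1\bmod{l^3}$ which splits in $k$; take the least one. Then $q_l\geq 7$, $q_l\ne l$, and $-q_l$ is a square in $\Q_l$ (also for $l=2$). Put
$$C_k:=\max\bigl(\{C(q_0)\}\cup\{C(q_l)\mid \text{$l$ prime},\ l\leq C(q_0),\ l\ne l_0\}\bigr).$$
This constant depends only on $k$ and is effectively computable.

Suppose $p>C_k$ and $x\in M_0^B(p)(k)$. As $d$ has at least two prime divisors, we can choose a prime $l\mid d$ with $l\ne l_0$. By Corollary \ref{dsmall} we have $l\leq C(q_0)$, and hence $p>C(q)$ for $q:=q_l$. Lemma \ref{equality} for this $q$ and $r=p$, together with Proposition \ref{six}, gives
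$$\beta^{12h}=(\alpha\alphab)^6=q^{6h}.$$
Thus $\beta/\sqrt{q}$ is a root of unity, and $a/\sqrt{q}=(\beta+\betab)/\sqrt{q}$ is an algebraic integer. So $q$ divides $a$. Since $a^2\leq 4q<q^2$, we get $a=0$.

The Frobenius element $g$ therefore acts on $T_lA\otimes\Q_l$ with characteristic polynomial $(X^2+q)^2$, which has two distinct roots in $\Q_l$. An eigenspace of $g$ is then a non-zero proper $B_l$-submodule of $T_lA\otimes\Q_l\cong B_l$. This is impossible, because $B_l$ is a division algebra.
\qed

\begin{thebibliography}{99}

\bibitem{A2} \textit{K.\ Arai},
Algebraic points on Shimura curves of $\Gamma_0(p)$-type (II),
arXiv:1205.3596.

\bibitem{Aeff} \textit{K.\ Arai},
An effective bound of $p$ for algebraic points on Shimura curves of $\Gamma_0(p)$-type,
arXiv:1211.0129.

\bibitem{A3} \textit{K.\ Arai},
Algebraic points on Shimura curves of $\Gamma_0(p)$-type (III),
arXiv:1303.5270.

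\bibitem{Ans} \textit{K.\ Arai},
Points on Shimura curves rational over imaginary quadratic fields in the non-split case,
arXiv:1411.1162.

\bibitem{AM} \textit{K.\ Arai, F.\ Momose},
Algebraic points on Shimura curves of $\Gamma_0(p)$-type,
J. Reine Angew. Math. {\bf 690} (2014), 179--202; arXiv:1202.4841.

\bibitem{GR} \textit{J.\ Gonz\'alez, V.\ Rotger},
Non-elliptic Shimura curves of genus one,
arXiv:math/0612732.

\bibitem{J} \textit{B.\ Jordan},
Points on Shimura curves rational over number fields,
J. Reine Angew. Math. {\bf 371} (1986), 92--114.

\bibitem{Mat} \textit{K.\ Matsuda},
Rational points on Shimura varieties classifying abelian varieties with quaternionic multiplication,
arXiv:2311.10668.

\bibitem{Ma} \textit{B.\ Mazur},
Rational isogenies of prime degree (with an appendix by D. Goldfeld),
Invent. Math. {\bf 44} (1978), 129--162.

\bibitem{Mo} \textit{F.\ Momose},
Isogenies of prime degree over number fields,
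Compositio Math. {\bf 97} (1995), 329--348.

\bibitem{Mu} \textit{D.\ Mumford},
Abelian varieties,
Oxford University Press, London, 1970.

\bibitem{O} \textit{OpenAI},
Uniform exclusion of Landau--Siegel zeros,
preprint (2026), github.com/openai/math.

\bibitem{Ray} \textit{M.\ Raynaud},
Sch\'emas en groupes de type $(p,\dots,p)$,
Bull. Soc. Math. France {\bf 102} (1974), 241--280.

\bibitem{RV} \textit{V.\ Rotger, C.\ de Vera-Piquero},
Galois representations over fields of moduli and rational points on Shimura curves,
Canad. J. Math. {\bf 66} (2014), 1167--1200.

\bibitem{Se} \textit{J.-P.\ Serre},
Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques,
Invent. Math. {\bf 15} (1972), 259--331.

\bibitem{ST} \textit{J.-P.\ Serre, J.\ Tate},
Good reduction of abelian varieties,
Ann. of Math. (2) {\bf 88} (1968), 492--517.

\bibitem{Sh} \textit{G.\ Shimura},
On the real points of an arithmetic quotient of a bounded symmetric domain,
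Math. Ann. {\bf 215} (1975), 135--164.

\bibitem{We} \textit{A.\ Weil},
The field of definition of a variety,
Amer. J. Math. {\bf 78} (1956), 509--524.

\end{thebibliography}

\end{document}
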